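\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\renewcommand{\phi}{\varphi}

\title{When is a Wreath Product Equationally Noetherian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

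\begin{document}
\maketitle

\begin{abstract}
A group, or a class of groups, is \emph{equationally Noetherian} if every system of equations in
finitely many unknowns has a finite subsystem with the same solutions. For a finitely generated
wreath product $A\wr B$ with $B$ infinite, this forces $A$ to be abelian. The positive results known
for abelian $A$ require $B$ to be virtually solvable, and they allow the finite subsystem to depend
on the number of times the construction is iterated.

We remove both restrictions. Let $B$ be equationally Noetherian and virtually residually
poly-(torsion-free abelian). We prove that all the iterated wreath products
$A_m\wr(\cdots\wr(A_1\wr B))$, with $m$ arbitrary and the $A_i$ torsion-free abelian, form a
\emph{single} equationally Noetherian class. The proof differentiates the equations and compares the
ranks of their Jacobian matrices.

It follows that $\Z\wr F_2$ is equationally Noetherian, that one finite subsystem serves for the free
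solvable groups of all derived lengths, and that an equationally Noetherian locally solvable group
need not be solvable.

Finally, by means of a $p$-adic Taylor expansion, we prove that $\Z\wr B$ is equationally Noetherian
for every finitely generated linear group $B$ in characteristic zero. This fails in positive
characteristic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Hilbert's basis theorem implies that, over a linear group, every system of equations in finitely
many unknowns is equivalent to a finite subsystem \cite{Bryant77,Guba86}. Groups with this property
are called \emph{equationally Noetherian}. They are the groups over which algebraic geometry can be
developed along classical lines \cite{BMR99}, since their algebraic sets satisfy the descending chain
condition. The property also makes sense for a class of groups, where one asks for a finite subsystem
that works in all the members at once \cite{GrovesHull19}. Outside the linear world there is no
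general substitute for Hilbert's theorem, and the known cases rest on specific tools, such as actions
on real trees for hyperbolic groups \cite{Sela09}.

\medskip
{\bf Wreath products} are among the simplest sources of non-linear groups: $\Z\wr B$ is linear only
if $B$ is virtually abelian \cite[Ch.~10]{Wehrfritz73}. Baumslag, Myasnikov and Roman'kov
\cite{BMR97} showed that, for finitely generated groups, $A\wr B$ is never equationally Noetherian
when $A$ is non-abelian and $B$ is infinite. The remaining case, where $A$ is abelian, is also the one
needed in applications. Indeed, if $N$ is a normal subgroup of a free group $F$, then Magnus
\cite{Magnus39} embeds $F/[N,N]$ in the wreath product of a free abelian group with $F/N$.

Gupta and Romanovskii \cite{GuptaR07} proved that $\Z^r\wr B$ is equationally Noetherian when $B$ is
solvable, residually torsion-free nilpotent and equationally Noetherian. They deduced that every free
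solvable group has the property. Romanovskii \cite{Romanovskii09} extended this conclusion to every
\emph{rigid} solvable group, and Valiunas \cite{Valiunas21} proved it for finitely generated
abelian-by-polycyclic groups.

\medskip
{\bf Two questions} are left open by these works. The first is what happens when $B$ is not
virtually solvable. The arguments for rigid groups compute in the Ore ring of fractions of $\Z B$,
which does not exist when $B$ contains a non-abelian free group. To our knowledge, the answer was not
known even for $\Z\wr F_2$.

The second is whether the finite subsystem can be chosen independently of the derived length. An
induction on the length may add new equations at every stage, so it gives no information on this
point. Nor can one appeal to some large linear group containing all the groups involved, since the
solvable subgroups of a linear group have bounded derived length.

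\medskip
{\bf Iterated wreath products.}
Our main result answers both questions. Call a group \emph{PTFA} if it has a finite normal series with
torsion-free abelian factors. Theorem~\ref{thm:main} states the following.
\begin{quote}\em
Let $\cB$ be an equationally Noetherian class of groups, each having a residually PTFA subgroup of
index at most some fixed $d$. Then the class of all groups
\[
A_m\wr(\cdots\wr(A_1\wr B)),\qquad m\ge 0,\quad B\in\cB,\quad A_1,\ldots,A_m\text{ torsion-free abelian},
\]
is equationally Noetherian.
\end{quote}
For instance, $\cB$ may consist of a free group, a right-angled Artin group or a polycyclic group.
When $\cB$ consists of the trivial group, we obtain that the rigid groups of all derived lengths form
one equationally Noetherian class.

\medskip
{\bf Derivatives.}
The value of a word in $A\wr H$ has two components: its value in $H$, and its \emph{derivative}, in
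the sense of Fox \cite{Fox53}, applied to a vector. Suppose that some tuple in an iterated wreath
product solves a subsystem $S$ but not the whole system $P$. Look at the lowest floor of the tower on
which $P$ fails. One floor below, we have a genuine solution of $P$, at which the Jacobian matrix of
$P$ has larger rank than that of $S$. These ranks are bounded by the number of unknowns, whatever the
height of the floor. We show that this bound, together with a semicontinuity property of ranks,
replaces the induction on the height.

\medskip
{\bf Taylor expansion.}
The hypothesis of the main theorem excludes many linear groups, such as $\mathrm{SL}_3(\Z)$. For
these we give a separate argument, which handles a single wreath product. Taylor's formula turns the
matrices of a $p$-adic congruence subgroup into differential operators of infinite order, and these
operators lie in a Noetherian ring. We deduce that $\Z\wr B$ is equationally Noetherian for every
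finitely generated linear group $B$ in characteristic zero (Theorem~\ref{thm:linear}).

Some hypothesis on $B$ is needed, as the lamplighter group shows. We do not characterize all the
groups $B$ for which $\Z\wr B$ is equationally Noetherian; what remains open is described in
Section~\ref{sec:discussion}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the terminology on equations and wreath products.
Section~\ref{sec:fox} recalls the free differential calculus and two embeddings that come from it.
In Section~\ref{sec:rank} we study the ranks of matrices over a free group at its quotients.
Section~\ref{sec:main} contains the main theorem and its consequences, and Section~\ref{sec:linear}
deals with linear groups. In Section~\ref{sec:discussion} we compare our methods with earlier ones and
list some problems. Two technical proofs are given in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

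This section collects the definitions and the elementary closure properties that we need.

\begin{convention}
Unless otherwise stated, $F$ is the free group on $x_1,\ldots,x_n$, where $n$ is finite and
arbitrary. Modules are left modules. A group homomorphism and its linear extension to group rings, or
to matrices over them, are denoted by the same letter.
\end{convention}

\subsection{Systems of Equations}

A \emph{system} is a subset $P\subseteq F$. A \emph{solution} of $P$ in a group $G$ is a homomorphism
$\phi:F\to G$ such that $P\subseteq\ker\phi$.

\begin{definition}
Let $\cC$ be a class of groups. A \emph{basis of $P$ over $\cC$} is a subset $S\subseteq P$ such that
every solution of $S$ in a group of $\cC$ is a solution of $P$. The class $\cC$ is
\emph{equationally Noetherian} if, for every $n$, every system has a finite basis over $\cC$. A group
$G$ is \emph{equationally Noetherian} if the class $\{G\}$ is.
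\end{definition}

\begin{remark}\label{rem:basic}
\begin{enumerate}[(i)]
\item It suffices to consider systems that are normal subgroups. Indeed, a finite basis of the normal
closure of $P$ lies in the normal closure of a finite subset of $P$, and this subset is a basis
of $P$.
\item If $\cC$ is equationally Noetherian, then so is the class of the groups whose finitely generated
subgroups all embed in members of $\cC$.
\item Our equations have no coefficients. For a finitely generated group this is no restriction,
because the generators can be treated as additional unknowns.
\end{enumerate}
\end{remark}

The following lemma is the version for classes of a theorem in \cite{BMR97}.

\begin{lemma}\label{lem:index}
Let $\cC$ be equationally Noetherian and let $d\ge 1$. The class of the groups having a subgroup of
index at most $d$ isomorphic to a member of $\cC$ is equationally Noetherian.
\end{lemma}

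\begin{proof}
Let $F_0$ be the intersection of the subgroups of $F$ of index at most $d$. It is normal of finite
index, hence free of finite rank. If $G_0\le G$ has index at most $d$, every homomorphism $F\to G$
maps $F_0$ into $G_0$.

Let $P$ be a normal subgroup of $F$. The system $P\cap F_0$, viewed in the free group $F_0$, has a
finite basis over $\cC$. Adding representatives of the finitely many cosets of $P\cap F_0$ in $P$
gives a finite basis of $P$ over the larger class.
\end{proof}

A sequence $(N_k)$ of normal subgroups of $F$ \emph{converges} to $N$, written $N_k\to N$, if for each
$w\in F$ we have $w\in N_k\Leftrightarrow w\in N$ for all large $k$. The limit is a normal subgroup.
By a diagonal argument, every sequence has a convergent subsequence.

\subsection{Wreath Products and PTFA Groups}

If $A$ is an abelian group and $H$ is any group, the (restricted) \emph{wreath product} $A\wr H$ is
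the semidirect product $(\Z H\otimes A)\rtimes H$, with multiplication
\[
(v,h)(v',h')=(v+hv',\,hh').
\]
A homomorphism $H\to H'$ induces a homomorphism $A\wr H\to A\wr H'$, which is injective when the
former is. If $H_0\le H$ has finite index $e$, then $(\Z H\otimes A)\rtimes H_0$ has index $e$ in
$A\wr H$ and is isomorphic to $A^e\wr H_0$.

\begin{notation}
Given a class $\cB$ of groups, we set $\cW_0(\cB)=\cB$ and
\[
\cW_{m+1}(\cB)=\{A\wr H \mid H\in\cW_m(\cB),\ A\text{ torsion-free abelian}\}.
\]
The union of these classes is denoted by $\cW(\cB)$.
\end{notation}

A group is \emph{PTFA} if it has a finite series of normal subgroups whose factors are torsion-free
abelian. This property passes to subgroups and to finite direct products. A group is \emph{residually
PTFA} if each of its non-trivial elements survives in some PTFA quotient. In that case every finite
subset injects into a PTFA quotient. Residually torsion-free nilpotent groups, such as free groups and
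right-angled Artin groups, are residually PTFA.

\begin{lemma}\label{lem:resid}
If all the groups in $\cB$ are residually PTFA, then so are all the groups in $\cW(\cB)$.
\end{lemma}

\begin{proof}
Let $H$ be residually PTFA, let $A$ be torsion-free abelian and let $(v,h)\neq 1$ in $A\wr H$. Choose a
PTFA quotient $H\to Q$ that is injective on the finite set consisting of $1$, $h$ and the support
of $v$. Then $(v,h)$ survives in $A\wr Q$, which is PTFA.
\end{proof}

When $Q$ is PTFA, the ring $\Z Q$ is a left and right Ore domain \cite{COT03}. We write $D(Q)$ for its
division ring of fractions.

\section{The Free Differential Calculus}\label{sec:fox}

In this section we recall how derivatives describe the solutions of equations in a wreath product.
Nothing here is new.

\subsection{Derivatives and the Chain Rule}

\begin{definition}[\cite{Fox53}]
The \emph{partial derivatives} $\partial_i:F\to\Z F$, for $1\le i\le n$, are the unique maps such that
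\[
\partial_i x_i=1,\qquad \partial_i x_j=0\ \ (j\neq i),\qquad \partial_i(uw)=\partial_i u+u\,\partial_i w .
\]
We write $\partial w$ for the row $(\partial_1w,\ldots,\partial_nw)$. The \emph{Jacobian matrix} $J(S)$
of a finite system $S$ is the matrix whose rows are the $\partial s$, for $s\in S$.
\end{definition}

\begin{example}
For $n=2$ and $w=x_1x_2x_1^{-1}x_2^{-1}$ we have $\partial w=(1-x_1x_2x_1^{-1},\ x_1-w)$.
\end{example}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\phi:F\to A\wr H$ be a homomorphism and let $\psi:F\to H$ be its second component. Write
$\phi(x_i)=(v_i,\psi(x_i))$ and let $v$ be the column with entries $v_1,\ldots,v_n$. Then, for all
$w\in F$,
\[
\phi(w)=\big(\psi(\partial w)\,v,\ \psi(w)\big).
\]
\end{lemma}

\begin{proof}
By the product rule the right-hand side is a homomorphism, and it agrees with $\phi$ on the
generators.
\end{proof}

We will use the chain rule through the following consequence.

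\begin{lemma}\label{lem:vector}
Let $A$ be torsion-free abelian and let $\phi,\psi$ be as in Lemma~\ref{lem:chain}. Suppose that
$\phi$ solves $S$, and that $f\in F$ satisfies $\psi(f)=1$ and $\phi(f)\neq1$. Then there is a column
$u\in(\Z H)^n$ such that
\[
\psi(\partial s)\,u=0\ \text{ for all }s\in S,\qquad\qquad \psi(\partial f)\,u\neq0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chain}, the column $v$ satisfies these relations in $\Z H\otimes A$. Since $A$ embeds
in a $\Q$-vector space, some additive map $\lambda:A\to\Q$ does not vanish on one of the coefficients
of $\psi(\partial f)v$. The map $1\otimes\lambda:\Z H\otimes A\to\Q H$ is $\Z H$-linear. Apply it to
the entries of $v$ and clear denominators.
\end{proof}

\subsection{The Magnus Embedding and Rigid Groups}

\begin{theorem}[Magnus \cite{Magnus39}, see also \cite{Fox53}]\label{thm:magnus}
Let $\psi:F\to Q$ be onto, with kernel $N$. The map $w\mapsto\psi(\partial w)$ induces an embedding of
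$\Z Q$-modules $N/[N,N]\to(\Z Q)^n$. Consequently $F/[N,N]$ embeds in $\Z^n\wr Q$. The same holds for
free groups of infinite rank, with $\Z^n$ replaced by the free abelian group of that rank.
\end{theorem}

\begin{definition}[\cite{MyasnikovR10,Romanovskii09}]
A group $G$ is \emph{rigid} if it has a normal series $G=G_1\ge\cdots\ge G_{m+1}=1$ in which each factor
$G_i/G_{i+1}$ is abelian and is torsion-free as a $\Z[G/G_i]$-module.
\end{definition}

Rigid groups are PTFA, and their subgroups are rigid. Free solvable groups are rigid by
Theorem~\ref{thm:magnus}. The next fact is known \cite{MyasnikovR10}; we include its short proof.

\begin{proposition}\label{prop:rigid}
Every finitely generated rigid group embeds in a group of $\cW(\{1\})$.
\end{proposition}

\begin{proof}
Let $G=F/R$ be rigid with a series of length $m\ge1$, and let $\psi:F\to Q=G/G_m$ have kernel $N$. By
induction on $m$, it suffices to embed $G$ in $\Z^r\wr Q$ for some $r$.

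Since $[N,N]\subseteq R\subseteq N$, Theorem~\ref{thm:magnus} identifies the module $G_m$ with
$\psi(\partial N)/\psi(\partial R)$. Let $L$ be the left subspace of $D(Q)^n$ spanned by
$\psi(\partial R)$. Every element of $L$ has a multiple, by a non-zero element of $\Z Q$, in
$\psi(\partial R)$. As $G_m$ is torsion-free, an element $w\in N$ therefore belongs to $R$ if and only
if $\psi(\partial w)\in L$.

Choose a basis $v^1,\ldots,v^r$ of the right subspace of the columns annihilated by $L$. After clearing
denominators, their entries lie in $\Z Q$. Define $\phi:F\to\Z^r\wr Q$ by
$\phi(x_i)=((v^1_i,\ldots,v^r_i),\psi(x_i))$. By Lemma~\ref{lem:chain}, its kernel is
$\{w\in N\mid\psi(\partial w)\in L\}=R$.
\end{proof}

\section{Ranks of Jacobian Matrices}\label{sec:rank}

We now attach a rank to every matrix over $\Z F$ and every quotient of $F$. For the quotients that
concern us, this rank is an integer, cannot grow under specialization, and is continuous. Our
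reference for von Neumann dimensions is \cite{Luck02}.

\subsection{Von Neumann Ranks}

Let $H$ be a group. The ring $\Z H$ acts on $\ell^2(H)$ by left multiplication, and this action
commutes with right translations. Let $e_i\in\ell^2(H)^n$ have the Dirac function at $1$ as its $i$-th
entry and $0$ elsewhere. If $K\subseteq\ell^2(H)^n$ is a closed subspace invariant under right
translations, with orthogonal projection $\pi_K$, its \emph{von Neumann dimension} is
\[
\dim_HK=\sum_{i=1}^n\langle\pi_Ke_i,e_i\rangle\in[0,n].
\]
If $K'\subsetneq K$ are two such subspaces, then $\dim_HK'<\dim_HK$. Indeed, the non-zero projection
$\pi_K-\pi_{K'}$ commutes with right translations, so it cannot annihilate all the $e_i$.

\begin{definition}
Let $M$ be a finite matrix over $\Z F$ with $n$ columns, and let $\psi:F\to H$ have kernel $N$. The
\emph{rank of $M$ at $N$} is
\[
\rk_N(M)=n-\dim_H\{u\in\ell^2(H)^n\mid\psi(M)u=0\}.
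\]
\end{definition}

This number depends only on $N$ and $M$. Indeed, $\psi(M)$ preserves the decomposition of $\ell^2(H)$
along the right cosets of $\psi(F)$, so we may replace $H$ by $\psi(F)\cong F/N$. Adding rows to $M$
cannot decrease the rank.

We rely on two known theorems.

\begin{theorem}[Linnell \cite{Linnell93}, see also \cite{Luck02}]\label{thm:ore}
If $Q=F/N$ is PTFA, then $\rk_N(M)$ is the rank of the image of $M$ over the division ring $D(Q)$.
\end{theorem}

\begin{theorem}[L\"uck approximation, \cite{Luck94,ElekS05,Jaikin19}]\label{thm:luck}
If $N_k\to N$ and all the groups $F/N_k$ are solvable, then $\rk_{N_k}(M)\to\rk_N(M)$.
\end{theorem}

Theorem~\ref{thm:luck} holds for sofic groups, and it is often stated only for nested sequences. Since
our sequences will not be nested, we derive it in Appendix~\ref{app} from the determinant inequality
of \cite{ElekS05}.

\subsection{Specialization and Limits}

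The next lemma goes back to Strebel \cite{Strebel74}; compare also \cite{COT03}.

\begin{lemma}\label{lem:strebel}
Let $\pi:G\to Q$ be an epimorphism of PTFA groups and let $M$ be a finite matrix over $\Z G$. The rank
of $M$ over $D(G)$ is at least the rank of $\pi(M)$ over $D(Q)$.
\end{lemma}

\begin{proof}[Proof (outline)]
One reduces to showing that injectivity of a square matrix lifts along a quotient with torsion-free
abelian kernel. This follows by filtering the group ring by the powers of the augmentation ideal of
that kernel. The details are in Appendix~\ref{app}.
\end{proof}

\begin{notation}
We write $\cN$ for the set of the normal subgroups $N$ of $F$ such that $F/N$ is residually PTFA.
\end{notation}

The set $\cN$ is closed under arbitrary intersections, and it contains the kernel of every
homomorphism from $F$ to a residually PTFA group. The following proposition can also be extracted from
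Jaikin-Zapirain's work on universal division rings \cite{Jaikin21}.

\begin{proposition}\label{prop:rank}
Let $M$ be a finite matrix over $\Z F$ with $n$ columns.
\begin{enumerate}[(i)]
\item If $N\in\cN$, then $\rk_N(M)$ is an integer.
\item If $N\subseteq N'$ both belong to $\cN$, then $\rk_{N'}(M)\le\rk_N(M)$.
\item If $N_k\to N$, where $N$ and all the $N_k$ belong to $\cN$, then $\rk_{N_k}(M)=\rk_N(M)$ for all
large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $F$ is countable, each $N\in\cN$ is the intersection of a descending sequence $(N^l)_l$ of normal
subgroups with PTFA quotients. This sequence converges to $N$. By Theorems~\ref{thm:ore}
and~\ref{thm:luck}, the ranks $\rk_{N^l}(M)$ are integers converging to $\rk_N(M)$. Hence they are
eventually equal to it, which proves (i).

(ii) Take such sequences $(N^l)$ and $(N'^{\,l})$ for $N$ and $N'$. Replacing $N^l$ by
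$N^l\cap N'^{\,l}$, we may suppose that $N^l\subseteq N'^{\,l}$. Theorem~\ref{thm:ore} and
Lemma~\ref{lem:strebel} give $\rk_{N'^{\,l}}(M)\le\rk_{N^l}(M)$ for all $l$, and we pass to the limit.

(iii) By the first paragraph, for each $k$ there is a normal subgroup $L_k$ with PTFA quotient that has
the same elements of length at most $k$ as $N_k$, and satisfies $\rk_{L_k}(M)=\rk_{N_k}(M)$. Then
$L_k\to N$. We conclude by Theorem~\ref{thm:luck} and (i).
\end{proof}

\begin{example}
Both (i) and (ii) can fail outside $\cN$. For $n=1$, the matrix $(1+x_1)$ has rank $1/2$ at
$\langle x_1^2\rangle$ and rank $1$ at $F$.
\end{example}

\section{Iterated Wreath Products}\label{sec:main}

In this section we prove the main theorem. We first observe that, whenever an equation fails in
$A\wr H$ but holds in $H$, the failure is recorded by a rank computed in $H$.

\subsection{The Jump of the Rank}

\begin{lemma}\label{lem:jump}
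Let $A$ be torsion-free abelian, let $\phi:F\to A\wr H$ be a homomorphism, and let $N$ be the kernel of
its second component $\psi$. If $\phi$ solves a finite system $S$ and $f\in N\setminus\ker\phi$, then
\[
\rk_N\big(J(S)\big)<\rk_N\big(J(S\cup\{f\})\big).
\]
\end{lemma}

\begin{proof}
The column $u\in(\Z H)^n\subseteq\ell^2(H)^n$ given by Lemma~\ref{lem:vector} lies in the kernel of
$\psi(J(S))$ but not in that of $\psi(J(S\cup\{f\}))$. So the second kernel is strictly contained in
the first, and it has smaller dimension.
\end{proof}

\subsection{The Finite Basis Theorem}

\begin{theorem}[Finite Basis Theorem]\label{thm:main}
Let $\cB$ be an equationally Noetherian class of groups and let $d\ge1$. Suppose that every group in
$\cB$ has a residually PTFA subgroup of index at most $d$. Then $\cW(\cB)$ is equationally Noetherian.
\end{theorem}

\begin{proof}
We begin by reducing to $d=1$. Choose such a subgroup in each member of $\cB$, and let $\cB_0$ be the
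class of these subgroups. It is equationally Noetherian. By induction on $m$, every group in
$\cW_m(\cB)$ has a subgroup of index at most $d$ isomorphic to a member of $\cW_m(\cB_0)$. By
Lemma~\ref{lem:index} it is enough to treat $\cB_0$.

So suppose that the groups in $\cB$ are residually PTFA, and write $\cW_m$ and $\cW$ for $\cW_m(\cB)$
and $\cW(\cB)$. Assume, for a contradiction, that some normal subgroup of $F$ has no finite basis
over $\cW$.

\smallskip
\emph{A maximal counterexample.} If the union of a chain of normal subgroups has a finite basis, then
this basis lies in some member of the chain and is a basis of that member. By Zorn's lemma there is
therefore a normal subgroup $P$ that is maximal among those without a finite basis over $\cW$.
Enumerate $P=\{f_1,f_2,\ldots\}$ and set $S_k=\{f_1,\ldots,f_k\}$. Since $\cB$ is equationally
Noetherian, there is $k_0$ such that $S_{k_0}$ is a basis of $P$ over $\cB$.

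\smallskip
\emph{The lowest failing floor.} Fix $k\ge k_0$. Some solution of $S_k$ in a group of some $\cW_m$ does
not solve $P$. Choose such a solution $\phi_k$ with $m$ as small as possible. Then $m\ge1$, so the
target of $\phi_k$ is $A_k\wr H_k$ with $H_k\in\cW_{m-1}$. The second component $\psi_k:F\to H_k$
solves $S_k$. By the minimality of $m$, it solves $P$.

Thus $N_k=\ker\psi_k$ contains $P$, and $N_k\in\cN$ by Lemma~\ref{lem:resid}. Choose
$g_k\in P\setminus\ker\phi_k$. Lemma~\ref{lem:jump} gives
\begin{equation}\label{eq:jump}
\rk_{N_k}\big(J(S_k)\big)<\rk_{N_k}\big(J(S_k\cup\{g_k\})\big).
\end{equation}

\smallskip
\emph{The limit.} Let $I$ be an infinite set of indices along which $N_k$ converges to a normal
subgroup $N$. Then $P\subseteq N$. We claim that
\begin{equation}\label{eq:below}
N\subseteq N_k\qquad\text{for all large }k\in I.
\end{equation}
This is clear if $N=P$. Otherwise, by the maximality of $P$, the subgroup $N$ has a finite basis $T$
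over $\cW$. For all large $k\in I$ we have $T\subseteq N_k$. Then $\psi_k$ is a solution of $T$ in a
group of $\cW$, hence a solution of $N$. This proves the claim.

Discard finitely many indices, so that \eqref{eq:below} holds for all $k\in I$. Then
$N=\bigcap_{k\in I}N_k$, and in particular $N\in\cN$.

\smallskip
\emph{Counting ranks.} As $S$ ranges over the finite subsets of $P$, the numbers $\rk_N(J(S))$ are
integers between $0$ and $n$, by Proposition~\ref{prop:rank}(i). Let $r$ be the largest of them, and
choose $j$ with $\rk_N(J(S_j))=r$. For every sufficiently large $k\in I$ we obtain
\[
\begin{array}{rll}
r&=\ \rk_{N_k}\big(J(S_j)\big)&\text{by Proposition~\ref{prop:rank}(iii)}\\[2pt]
&\le\ \rk_{N_k}\big(J(S_k)\big)&\text{since }S_j\subseteq S_k\\[2pt]
&<\ \rk_{N_k}\big(J(S_k\cup\{g_k\})\big)\qquad&\text{by \eqref{eq:jump}}\\[2pt]
&\le\ \rk_{N}\big(J(S_k\cup\{g_k\})\big)&\text{by \eqref{eq:below} and Proposition~\ref{prop:rank}(ii)}\\[2pt]
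&\le\ r&\text{by the choice of }r.
\end{array}
\]
This is a contradiction. By Remark~\ref{rem:basic}(i), the theorem follows.
\end{proof}

\begin{remark}
Continuity of the rank is applied only to the fixed matrix $J(S_j)$. It would say nothing about
$J(S_k\cup\{g_k\})$, which varies with $k$. That matrix is controlled by the inclusion
\eqref{eq:below}, and the maximality of $P$ serves only to obtain this inclusion.
\end{remark}

\subsection{Consequences}

The first corollary removes the solvability hypothesis from the theorem of Gupta and Romanovskii, for
torsion-free $A$.

\begin{corollary}\label{cor:one}
Let $B$ be virtually residually PTFA and let $A$ be torsion-free abelian. Then $A\wr B$ is equationally
Noetherian if and only if $B$ is. In particular, $\Z\wr B$ is equationally Noetherian when $B$ is a free
group, or embeds virtually in a finitely generated right-angled Artin group.
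\end{corollary}

\begin{proof}
One implication holds because $B$ is a subgroup of $A\wr B$, and the other is Theorem~\ref{thm:main}
with $\cB=\{B\}$. The groups in the last sentence are linear, hence equationally Noetherian.
\end{proof}

We write $N^{(m)}$ for the $m$-th derived subgroup of a group $N$.

\begin{corollary}\label{cor:derived}
Let $\cB$ be as in Theorem~\ref{thm:main}. The groups $E/N^{(m)}$, where $E$ is a free group, $E/N$
embeds in a member of $\cB$ and $m\ge0$, form an equationally Noetherian class.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:magnus} and induction on $m$, the group $E/N^{(m)}$ embeds in a member of
$\cW_m(\cB)$.
\end{proof}

\begin{corollary}\label{cor:rigid}
The class of all rigid groups is equationally Noetherian. In particular, every system has a finite
subsystem that is equivalent to it in all free solvable groups, of all ranks and all derived lengths.
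\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\cB=\{1\}$, then Proposition~\ref{prop:rigid} and
Remark~\ref{rem:basic}(ii).
\end{proof}

By a theorem of Zassenhaus, locally solvable linear groups are solvable \cite[Ch.~3]{Wehrfritz73}. This
does not extend to equationally Noetherian groups.

\begin{corollary}
There is a countable torsion-free group that is equationally Noetherian and locally solvable, but not
solvable.
\end{corollary}

\begin{proof}
Let $W_0=1$ and $W_{m+1}=\Z^2\wr W_m$. View $W_m$ as a subgroup of $W_{m+1}$ and let $W$ be the union.
Every finitely generated subgroup of $W$ lies in some $W_m$. So $W$ is torsion-free and locally
solvable, and it is equationally Noetherian by Theorem~\ref{thm:main} and Remark~\ref{rem:basic}(ii).
By Theorem~\ref{thm:magnus}, $W$ contains the free solvable groups of rank $2$ of all derived lengths.
\end{proof}

Finally, letting the derived length tend to infinity produces only countably many limit groups.

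\begin{corollary}
Let $\cB$ be as in Theorem~\ref{thm:main}. Suppose that $N_k\to N$, where each $N_k$ is the kernel of a
homomorphism from $F$ to a group of $\cW(\cB)$. Then $N\subseteq N_k$ for all large $k$. Only countably
many normal subgroups $N$ of $F$ arise in this way.
\end{corollary}

\begin{proof}
Let $S$ be a finite basis of $N$ over $\cW(\cB)$. For large $k$ we have $S\subseteq N_k$, hence
$N\subseteq N_k$. It follows that $N$ is the intersection of the kernels of all the solutions of $S$ in
groups of $\cW(\cB)$. So $N$ is determined by the finite set $S$.
\end{proof}

\section{Wreath Products over Linear Groups}\label{sec:linear}

An infinite group whose finite-index subgroups all have finite abelianization, such as
$\mathrm{SL}_3(\Z)$, is not virtually residually PTFA. In this section we treat all finitely generated
linear groups in characteristic zero, for a single wreath product. Instead of counting ranks, we place
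the rows of the Jacobian matrix in a Noetherian module.

\subsection{A Ring of Differential Operators}

Fix a prime $p$ and an integer $e\ge1$, and let $\Gamma=1+p^2\Mat_e(\Z_p)$. This is a subgroup of finite
index of $\GL_e(\Z_p)$.

Let $T_1,\ldots,T_n$ and $z$ be $e\times e$ matrices of independent commuting indeterminates, and let
$t$ be the list of the entries of the $T_i$. We write $\Z_p\langle t\rangle$ and $\Z_p\langle z\rangle$
for the $p$-adic completions of the polynomial rings $\Z_p[t]$ and $\Z_p[z]$.

\begin{definition}
The ring $\Lambda$ is the $p$-adic completion of the Weyl algebra generated over $\Z_p[t]$ by the
entries $z_{ab}$ of $z$ and by the derivations $\partial/\partial z_{ab}$. The indeterminates $t$ are
central in $\Lambda$.
\end{definition}

Completed Weyl algebras of this kind are standard in $p$-adic representation theory; see for instance
\cite{ArdakovW13}.

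\begin{lemma}\label{lem:noeth}
The ring $\Lambda$ is left Noetherian.
\end{lemma}

\begin{proof}
The quotient $\Lambda/p\Lambda$ is a Weyl algebra over $\mathbb F_p[t]$, so it is left Noetherian. The
graded ring associated with the $p$-adic filtration is a quotient of a polynomial ring in one central
variable over $\Lambda/p\Lambda$, so it is left Noetherian too. A ring that is complete and separated
for a descending filtration, and whose graded ring is left Noetherian, is left Noetherian.
\end{proof}

\subsection{The Taylor Expansion of a Word}

The set $1+p^2\Mat_e(\Z_p\langle t\rangle)$ is a group. Consider the homomorphism from $F$ to this group
that sends $x_i$ to $1+p^2T_i$, and write $1+p^2X_w$ for the image of $w\in F$. Every homomorphism
$\psi:F\to\Gamma$ is obtained from this one by giving $t$ a unique value $\tau$ with entries in $\Z_p$.

\begin{definition}
The \emph{Taylor expansion} of $w\in F$ is
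\[
E(w)=\sum_{\alpha}\frac{p^{2|\alpha|}}{\alpha!}\,(zX_w)^\alpha\Big(\frac{\partial}{\partial z}\Big)^{\alpha}\ \in\ \Lambda,
\]
where $\alpha$ ranges over the multi-indices on the $e^2$ matrix positions. We extend $E$ additively to
$\Z F$, and entrywise to rows.
\end{definition}

The series converges in $\Lambda$, because the $p$-adic valuation of $p^{2|\alpha|}/\alpha!$ is at least
$|\alpha|$.

The group $\Gamma$ acts on $\Z_p[z]$ on the left by $(g\cdot h)(z)=h(zg)$. On the other hand, each value
$\tau$ of $t$ makes $\Z_p\langle z\rangle$ a $\Lambda$-module: the Weyl algebra acts in the usual way,
with $t$ acting as $\tau$, and the action extends to the completion by continuity. We denote this
action by $\cdot_\tau$.

\begin{lemma}\label{lem:taylor}
Let $\psi:F\to\Gamma$ correspond to $\tau$.
\begin{enumerate}[(i)]
\item For $a\in\Z F$ and $h\in\Z_p[z]$ we have $E(a)\cdot_\tau h=\psi(a)\cdot h$.
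\item If $c\in\Z\Gamma$ satisfies $c\cdot h=0$ for all $h\in\Z_p[z]$, then $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to take $a=w\in F$. By Taylor's formula for polynomials,
\[
E(w)\cdot_\tau h=h\big(z+p^2zX_w(\tau)\big)=h(z\psi(w)).
\]
(ii) Write $c=\sum_g c_g\,g$. Evaluating $c\cdot h$ at the identity matrix gives $\sum_gc_g\,h(g)=0$.
For each $g$ in the finite support of $c$, some $h\in\Z_p[z]$ vanishes on the rest of the support but
not at $g$. So the support is empty.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $B$ be a subgroup of $\GL_e(\Z_p)$, or a finitely generated linear group over a field of
characteristic zero. The groups $A\wr B$, with $A$ torsion-free abelian, form an equationally
Noetherian class.
\end{theorem}

\begin{proof}
A finitely generated subring of a field of characteristic zero embeds in $\Z_p$ for a suitable
prime $p$ \cite{Lech53,Cassels76}. So the second case reduces to the first. By Lemma~\ref{lem:index}
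and Remark~\ref{rem:basic}(ii), we may then suppose that $B=\Gamma$.

Let $P$ be a system. Since $\Gamma$ is linear, $P$ has a finite basis over $\{\Gamma\}$. By
Lemma~\ref{lem:noeth}, the submodule of $\Lambda^n$ generated by the rows $E(\partial f)$, for $f\in P$,
is generated by finitely many of them. Choose a finite $S\subseteq P$ that is large enough for both
purposes.

Suppose that $\phi:F\to A\wr\Gamma$ solves $S$ and that $\phi(f)\neq1$ for some $f\in P$. The second
component $\psi$ of $\phi$ solves $S$, hence $P$. Let $u\in(\Z\Gamma)^n$ be given by
Lemma~\ref{lem:vector}, and let $\tau$ correspond to $\psi$. Write
\[
E(\partial f)=\sum_{s\in S}\lambda_s\,E(\partial s),\qquad\lambda_s\in\Lambda .
\]
For $h\in\Z_p[z]$, let $u\cdot h$ be the column of the polynomials $u_i\cdot h$. Then
\[
\begin{array}{rll}
(\psi(\partial f)u)\cdot h&=\ E(\partial f)\cdot_\tau(u\cdot h)&\text{by Lemma~\ref{lem:taylor}(i)}\\[2pt]
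&=\ \sum_{s\in S}\lambda_s\cdot_\tau\big(E(\partial s)\cdot_\tau(u\cdot h)\big)\qquad&\text{by the choice of the }\lambda_s\\[2pt]
&=\ \sum_{s\in S}\lambda_s\cdot_\tau\big((\psi(\partial s)u)\cdot h\big)&\text{by Lemma~\ref{lem:taylor}(i)}\\[2pt]
&=\ 0&\text{by the choice of }u.
\end{array}
\]
By Lemma~\ref{lem:taylor}(ii) we get $\psi(\partial f)u=0$, which contradicts the choice of $u$. Hence
$S$ is a basis of $P$.
\end{proof}

\begin{corollary}
If $N$ is a normal subgroup of $F$ and $F/N$ is linear in characteristic zero, then $F/[N,N]$ is
equationally Noetherian.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:magnus} and~\ref{thm:linear}.
\end{proof}

\subsection{Positive Characteristic}

The following example uses the familiar obstruction given by an infinite descending chain of
centralizers. It shows that neither the residual hypothesis of Theorem~\ref{thm:main} nor the
hypothesis on the characteristic in Theorem~\ref{thm:linear} can be omitted.

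\begin{example}\label{ex:lamp}
Let $B=(\Z/2)\wr\Z$, generated by an involution $a$ of the base group and a generator $b$ of $\Z$. It
embeds in $\GL_2(\mathbb F_2(X))$, so it is equationally Noetherian. Consider the system
\[
[x_1,\ x_2^{\,j}x_3x_2^{-j}]=1\qquad(j\ge0).
\]
Given $k$, let $V$ be the finite subgroup of $B$ generated by the elements $b^jab^{-j}$ with
$0\le j\le k$, and let $v=\sum_{g\in V}g\in\Z B$. In $\Z\wr B$, an element $(0,g)$ commutes with $(v,1)$
exactly when $g\in V$. So the assignment
\[
x_1\mapsto(v,1),\qquad x_2\mapsto(0,b),\qquad x_3\mapsto(0,a)
\]
solves the equations with $j\le k$ and no others. Thus $\Z\wr B$ is not equationally Noetherian.
\end{example}

\section{Discussion, Further Works and Related Works}\label{sec:discussion}

We have shown that wreath products with torsion-free abelian groups preserve equational Noetherianity
over every virtually residually PTFA group, uniformly in the number of iterations. For one iteration,
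the same holds over every finitely generated linear group in characteristic zero.

\subsection{Comparison with Earlier Methods}

Measuring the successive factors of a solvable group by their ranks over Ore division rings is central
to the work of Myasnikov and Romanovskii \cite{MyasnikovR10,Romanovskii09}. It also underlies Harvey's
higher-order invariants \cite{Harvey05}. Those works attach one rank to each level of a series. Our
proof looks only at the lowest failing level, which may escape to infinity, and compares it with a
limit group that need not be solvable. This is why von Neumann ranks and L\"uck approximation are
needed even for Corollary~\ref{cor:rigid}, whose statement mentions only solvable groups.

The choice of a maximal counterexample follows the proof of the Ritt--Raudenbush basis theorem in
differential algebra \cite{Ritt50}. The link between equational Noetherianity and inclusions such
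as \eqref{eq:below} is well known; see \cite{GrovesHull19}. The passage to a $p$-adic congruence
subgroup in Section~\ref{sec:linear} is in the tradition of Lech \cite{Lech53}.

Our results do not contain all the earlier ones. The theorem of \cite{GuptaR07} also allows $A$ to have
cyclic factors of prime order. Moreover, \cite{Romanovskii09} allows infinitely many coefficients from a
rigid group that is not finitely generated.

\subsection{Other Top Groups}

Example~\ref{ex:lamp} depends on torsion. We do not know whether $\Z\wr B$ is equationally Noetherian
for every \emph{torsion-free} equationally Noetherian group $B$. The proof of Theorem~\ref{thm:main}
would need parts (i) and (ii) of Proposition~\ref{prop:rank} for more general quotients, and (i) is then
an instance of the Atiyah conjecture.

We also do not know whether $\cW(\{B\})$ is equationally Noetherian for every finitely generated linear
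group $B$ in characteristic zero. This would be a common generalization of our two theorems for linear
groups, and $\mathrm{SL}_3(\Z)$ is a natural test case.

\subsection{Effective Bounds}

The finite basis in Theorem~\ref{thm:main} is obtained by contradiction, and the proof gives no way of
finding it. It would be interesting to compute a basis for systems with a finite description, such as
the orbit of a word under finitely many endomorphisms of $F$, and to bound the length of its equations.

\begin{thebibliography}{99}
\small

\bibitem{ArdakovW13} K.~Ardakov and S.~Wadsley. On irreducible representations of compact $p$-adic
analytic groups. \emph{Ann. of Math.}, 178:453--557, 2013.

\bibitem{BMR99} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov. Algebraic geometry over groups I.
Algebraic sets and ideal theory. \emph{J. Algebra}, 219:16--79, 1999.

\bibitem{BMR97} G.~Baumslag, A.~Myasnikov and V.~Roman'kov. Two theorems about equationally Noetherian
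groups. \emph{J. Algebra}, 194:654--664, 1997.

\bibitem{Bryant77} R.~M. Bryant. The verbal topology of a group. \emph{J. Algebra}, 48:340--346, 1977.

\bibitem{Cassels76} J.~W.~S. Cassels. An embedding theorem for fields. \emph{Bull. Austral. Math. Soc.},
14:193--198, 1976.

\bibitem{COT03} T.~Cochran, K.~Orr and P.~Teichner. Knot concordance, Whitney towers and
$L^2$-signatures. \emph{Ann. of Math.}, 157:433--519, 2003.

\bibitem{ElekS05} G.~Elek and E.~Szab\'o. Hyperlinearity, essentially free actions and $L^2$-invariants.
The sofic property. \emph{Math. Ann.}, 332:421--441, 2005.

\bibitem{Fox53} R.~H. Fox. Free differential calculus I. Derivation in the free group ring.
\emph{Ann. of Math.}, 57:547--560, 1953.

\bibitem{GrovesHull19} D.~Groves and M.~Hull. Homomorphisms to acylindrically hyperbolic groups I:
Equationally noetherian groups and families. \emph{Trans. Amer. Math. Soc.}, 372:7141--7190, 2019.

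\bibitem{Guba86} V.~S. Guba. Equivalence of infinite systems of equations in free groups and semigroups
to finite subsystems. \emph{Mat. Zametki}, 40:321--324, 1986.

\bibitem{GuptaR07} Ch.~K. Gupta and N.~S. Romanovskii. The property of being equationally Noetherian for
some soluble groups. \emph{Algebra and Logic}, 46:28--36, 2007.

\bibitem{Harvey05} S.~Harvey. Higher-order polynomial invariants of 3-manifolds giving lower bounds for
the Thurston norm. \emph{Topology}, 44:895--945, 2005.

\bibitem{Jaikin19} A.~Jaikin-Zapirain. The base change in the Atiyah and the L\"uck approximation
conjectures. \emph{Geom. Funct. Anal.}, 29:464--538, 2019.

\bibitem{Jaikin21} A.~Jaikin-Zapirain. The universality of Hughes-free division rings.
\emph{Selecta Math.}, 27, article 74, 2021.

\bibitem{Lech53} C.~Lech. A note on recurring series. \emph{Ark. Mat.}, 2:417--421, 1953.

\bibitem{Linnell93} P.~A. Linnell. Division rings and group von Neumann algebras. \emph{Forum Math.},
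5:561--576, 1993.

\bibitem{Luck94} W.~L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues.
\emph{Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem{Luck02} W.~L\"uck. \emph{$L^2$-Invariants: Theory and Applications to Geometry and
$K$-Theory}. Springer, 2002.

\bibitem{Magnus39} W.~Magnus. On a theorem of Marshall Hall. \emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem{MyasnikovR10} A.~Myasnikov and N.~Romanovskii. Krull dimension of solvable groups.
\emph{J. Algebra}, 324:2814--2831, 2010.

\bibitem{Ritt50} J.~F. Ritt. \emph{Differential Algebra}. American Mathematical Society, 1950.

\bibitem{Romanovskii09} N.~S. Romanovskii. Equational Noetherianness of rigid soluble groups.
\emph{Algebra and Logic}, 48:147--160, 2009.

\bibitem{Sela09} Z.~Sela. Diophantine geometry over groups VII: The elementary theory of a hyperbolic
group. \emph{Proc. London Math. Soc.}, 99:217--273, 2009.

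\bibitem{Strebel74} R.~Strebel. A homological approach to the derived series of a group.
\emph{Comment. Math. Helv.}, 49:302--332, 1974.

\bibitem{Valiunas21} M.~Valiunas. On equationally Noetherian and residually finite groups.
\emph{J. Algebra}, 587:638--677, 2021.

\bibitem{Wehrfritz73} B.~A.~F. Wehrfritz. \emph{Infinite Linear Groups}. Springer, 1973.

\end{thebibliography}

\appendix

\section{Technical Appendix}\label{app}

We give here the two proofs that were postponed in Section~\ref{sec:rank}. Both arguments are
classical.

\begin{lemma}[Lemma~\ref{lem:strebel}]
Let $\pi:G\to Q$ be an epimorphism of PTFA groups and let $M$ be a finite matrix over $\Z G$. The rank
of $M$ over $D(G)$ is at least the rank of $\pi(M)$ over $D(Q)$.
\end{lemma}

\begin{proof}
Passing to a submatrix, we may suppose that $M$ has size $r\times r$ and that $\pi(M)$ is invertible
over $D(Q)$. By the Ore condition, it suffices to prove that $M$ acts injectively on the columns
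in $(\Q G)^r$.

Intersect $\ker\pi$ with a normal series of $G$ having torsion-free abelian factors. This gives normal
subgroups $\ker\pi=K_0\ge\cdots\ge K_c=1$ of $G$ with torsion-free abelian factors. The matrix $M$ is
injective on $\Q[G/K_0]^r$. So it is enough to prove the following statement: if $L$ is a torsion-free
abelian normal subgroup of a group $H$, and a matrix $M$ over $\Z H$ is injective on $\Q[H/L]^r$, then
it is injective on $(\Q H)^r$.

Let $I$ be the augmentation ideal of $\Q L$. We first check that $\bigcap_jI^j=0$. Given a non-zero
$c\in\Q L$, choose an additive map $\lambda:L\to\Q$ that is injective on the support of $c$. The ring
homomorphism $\Q L\to\Q[[y]]$ defined by $g\mapsto\exp(\lambda(g)y)$ maps $I^j$ into $(y^j)$. It does
not annihilate $c$, because distinct exponentials are linearly independent. Hence $c\notin I^j$ for
large $j$.

Now let $U_j=\Q H\cdot I^j$. Since $\Q H$ is a free right $\Q L$-module, we have $\bigcap_jU_j=0$ and
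\[
U_j/U_{j+1}\ \cong\ \Q H\otimes_{\Q L}(I^j/I^{j+1})\ \cong\ \Q[H/L]\otimes_\Q(I^j/I^{j+1}).
\]
The second isomorphism holds because $L$ acts trivially on $I^j/I^{j+1}$, and $H$ acts on the last
module through the first factor. Thus $U_j/U_{j+1}$ is a direct sum of copies of $\Q[H/L]$, and $M$ is
injective on $(U_j/U_{j+1})^r$. A non-zero column $u\in(\Q H)^r$ lies in $U_j^r\setminus U_{j+1}^r$ for
some $j$. Then $Mu\notin U_{j+1}^r$, so $Mu\neq0$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:luck}]
If $N_k\to N$ and all the groups $F/N_k$ are solvable, then $\rk_{N_k}(M)\to\rk_N(M)$.
\end{theorem}

\begin{proof}
Let $\Delta=M^*M$, where $M^*$ is obtained by transposing $M$ and inverting the group elements. For a
normal subgroup $L$ of $F$, the matrix $\Delta$ defines a positive operator on $\ell^2(F/L)^n$. Its norm
is bounded by a constant $C>1$ independent of $L$. Let $\mu_L$ be the sum of its spectral measures at
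the vectors $e_1,\ldots,e_n$. This is a measure of mass $n$ on $[0,C]$, and
\[
\rk_L(M)=n-\mu_L(\{0\}).
\]
The $j$-th moment of $\mu_L$ is the sum of the coefficients of the elements of $L$ in the diagonal
entries of $\Delta^j$. So the moments of $\mu_{N_k}$ converge to those of $\mu_N$, and $\mu_{N_k}$
converges weakly to $\mu_N$. In particular,
\[
\limsup_k\mu_{N_k}(\{0\})\le\mu_N(\{0\}).
\]

For the converse we use the determinant inequality of Elek and Szab\'o \cite{ElekS05}. It states that,
for a matrix with integer coefficients and a sofic quotient $F/L$ (in particular, a solvable one),
\[
\int_{(0,C]}\log y\ d\mu_L(y)\ \ge\ 0 .
\]
For $0<\varepsilon<1$ this gives $\mu_{N_k}((0,\varepsilon))\le n\log C/|\log\varepsilon|$ for every $k$.
Since $[0,\varepsilon)$ is open in $[0,C]$, weak convergence yields
\[
\mu_N(\{0\})\ \le\ \liminf_k\mu_{N_k}([0,\varepsilon))\ \le\ \liminf_k\mu_{N_k}(\{0\})+\frac{n\log C}{|\log\varepsilon|}.
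\]
Letting $\varepsilon$ tend to $0$ completes the proof.
\end{proof}

\end{document}
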